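\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\Op}{\mathsf H_{\alpha,\Sigma}}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\emph{Step #1.}}}

\title[Counting function of $\delta$-interactions on Lipschitz hypersurfaces]
{On the counting function of Schr\"odinger operators with $\delta$-interactions on Lipschitz hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an attractive $\delta$-interaction of arbitrary strength $\alpha$ on the graph of a Lipschitz function $f$. In dimension three, we prove that its counting function below $-\alpha^2/4$ lies, at every energy, between those of the two-dimensional operators $-\Delta-C^{-1}W_\alpha$ and $-\Delta-CW_\alpha$. Here $W_\alpha$ is the rescaled variance of $\nabla f$ at the length scale $1/\alpha$, and $C$ depends only on the Lipschitz constant. In higher dimensions, the upper bound holds for all graphs and the lower bound for graphs of small slope. We deduce that a surface has at least a fixed multiple of $\int W_\alpha$ states below the threshold, and that the eigenvalues of a conical graph accumulate logarithmically exactly when its cross section has square integrable curvature. We also show that periodic corrugations of any slope lower the spectrum in every dimension.
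\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An attractive $\delta$-interaction of strength $\alpha$ on a hyperplane has the spectrum $[-\alpha^2/4,+\infty)$. Bending the hyperplane may create spectrum below this threshold. To read this spectrum from the geometry is a basic problem in the theory of leaky quantum structures \cite{E08}.

In dimension two, bent asymptotically straight curves have a bound state for every $\alpha$ \cite{EI01}. The proof uses that chords are shorter than arcs, together with the fact that a curve is intrinsically flat.

In dimension three, the available results require an asymptotic regime or a special geometry. Strong coupling is treated in \cite{EK03}, weak deformations of a plane in \cite{EKL18}, and rotationally symmetric ends in \cite{KK24}. Circular cones have infinitely many bound states \cite{BEL14}. Lotoreichik and Ourmi\`eres-Bonafos \cite{LO16} proved that the number of those below $-\alpha^2/4-E$ is asymptotic to $\frac{\cot\theta}{4\pi}|\ln E|$, where $\theta$ is the aperture. This law was extended to $C^4$ cross sections in \cite{OP18}. For a general surface at a fixed coupling, even the existence of one bound state is posed as a problem in \cite[Sec.~7.5]{E08}.

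In dimension four and higher, circular cones have no bound states \cite{LO16}. That paper also draws attention to two gaps: general hypersurfaces in these dimensions, and cones with non-smooth cross sections. Corners are delicate even for curves at strong coupling \cite{BKP25}.

We show that a single explicit potential governs these questions. No smoothness beyond the Lipschitz condition, no symmetry, no condition at infinity and no restriction on $\alpha$ is needed.

\subsection{Hamiltonians with $\delta$-interactions on Lipschitz hypersurfaces}

Let $d\ge3$ and $n:=d-1$. Points of $\R^d$ are written $(x,x_d)$ with $x\in\R^n$. Let $f\colon\R^n\to\R$ be Lipschitz with $|\nabla f|\le L$, and let $\Sigma\subset\R^d$ be its graph. By the trace theorem, for $\alpha>0$ the form
\[
 H^1(\R^d)\ni u\mapsto \int_{\R^d}|\nabla u|^2-\alpha\int_\Sigma|u|^2
\]
is closed and semibounded. We denote the associated self-adjoint operator by $\Op$.

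\begin{dfn}
Let $\rho_\alpha$ be the probability density on $\R^n$ proportional to $e^{-\alpha|x|/4}$. The geometric potential of $\Sigma$ at coupling $\alpha$ is
\[
 W_\alpha:=\frac{\alpha^2}{4}\Big(\rho_\alpha*|\nabla f|^2-|\rho_\alpha*\nabla f|^2\Big).
\]
\end{dfn}

This is a version of the tilt excess of geometric measure theory. It is bounded and continuous, and it is everywhere positive unless $\Sigma$ is a hyperplane. For smooth $f$ it tends to a multiple of $|\nabla^2f|^2$ as $\alpha\to\infty$.

\subsection{Notations and main results}

For a semibounded self-adjoint operator $\mathsf T$, let $\N_E(\mathsf T)\in\{0,1,\dots,\infty\}$ be the rank of its spectral projection onto $(-\infty,E)$. By the min-max principle, it is the supremum of the dimensions of the subspaces of a form core on which the form of $\mathsf T-E$ is negative definite. Operators $-\Delta+\lambda W_\alpha$ act in $L^2(\R^n)$.

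Our main result is the following comparison.

\begin{thm}\label{thm:main}
There are constants $C=C(d,L)$ and $L_0(d)>0$ such that the following statements hold for all $f$ as above, all $\alpha>0$ and all $E\ge0$.
\begin{itemize}
\item[(i)] For any $d\ge3$ and any $L$,
\[
 \N_{-\alpha^2/4-E}(\Op)\le \N_{-E}(-\Delta-CW_\alpha).
\]
\item[(ii)] For $d=3$ and any $L$, and for $d\ge4$ and $L\le L_0(d)$,
\[
 \N_{-\alpha^2/4-E}(\Op)\ge \N_{-E}(-\Delta-C^{-1}W_\alpha).
\]
\end{itemize}
\end{thm}

Thus the $k$-th eigenvalue of $\Op+\alpha^2/4$ below zero lies between the $k$-th min-max values of the two comparison operators, uniformly in $k$, $\alpha$ and $f$. The constant $C$ is not sharp, so we obtain rates of accumulation but not their coefficients. We do not know whether the restriction on $L$ in (ii) is needed. Without it we prove the following bound.

\begin{thm}\label{thm:bottom}
For any $d\ge3$ and any $L$, there is $c=c(d,L)>0$ such that, for all $\alpha>0$,
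\[
 \inf\sigma(\Op)\le-\alpha^2/4-c\,\inf\sigma(-\Delta+W_\alpha).
\]
In particular, $\inf\sigma(\Op)<-\alpha^2/4$ if $\nabla f$ is non-constant and periodic with respect to a lattice of rank $n$.
\end{thm}

We give three consequences of Theorem~\ref{thm:main}. The first resembles the relation between the index and the total curvature of a minimal surface \cite{FC85,GNY04}.

\begin{cor}\label{cor:3d}
Let $d=3$ and let $\Sigma$ not be a plane.
\begin{itemize}
\item[(i)] If $W_\alpha$ tends to zero at infinity, then $\inf\sess(\Op)=-\alpha^2/4$. Otherwise $\inf\sess(\Op)<-\alpha^2/4$.
\item[(ii)] With $c,C>0$ depending only on $L$,
\[
 \max\Big\{1,\,c\int_{\R^2}W_\alpha\Big\}\le\N_{-\alpha^2/4}(\Op)\le1+C\int_{\R^2}W_\alpha(x)\ln(2+\alpha|x|)\,dx.
\]
\end{itemize}
\end{cor}

The second determines, among conical graphs, the range of validity of the logarithmic law of \cite{LO16,OP18}.

\begin{cor}\label{cor:cone}
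Let $f$ be positively homogeneous of degree one and not linear. Put $N(E):=\N_{-\alpha^2/4-E}(\Op)$.
\begin{itemize}
\item[(i)] For $d=3$, we have $\inf\sess(\Op)=-\alpha^2/4$ if and only if $\nabla f$ has vanishing mean oscillation on $\mathbb S^1$.
\item[(ii)] For $d=3$ and $E\to0+$, we have $N(E)\asymp|\ln E|$ if $\nabla f\in H^1(\mathbb S^1)$, and $N(E)/|\ln E|\to\infty$ otherwise.
\item[(iii)] Let $d=3$ or $L\le L_0(d)$, and let $0<s<1$. Assume that $\nabla f$ is $s$-H\"older on $\mathbb S^{n-1}$ and that its mean oscillation on every cap of small radius $t$ is at least a fixed positive multiple of $t^s$. Then $N(E)\asymp E^{-\frac n2(\frac1s-1)}$ as $E\to0+$.
\end{itemize}
\end{cor}

The third shows that the absence of bound states for $d\ge4$, found in \cite{LO16}, is not a consequence of symmetry.

\begin{cor}\label{cor:high}
Let $d\ge4$ and $\nabla^2f\in L^2_{\rm loc}$. There are $C,\eps>0$, depending only on $d$ and $L$, such that for all $\alpha>0$
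\[
 \N_{-\alpha^2/4}(\Op)\le C\int_{\R^n}|\nabla^2f|^n,
\]
and such that $\N_{-\alpha^2/4}(\Op)=0$ whenever $|\nabla^2f(x)|\le\eps/|x|$ almost everywhere.
\end{cor}

The proof of Theorem~\ref{thm:main} starts from a ground state representation, which produces an exact potential $V$ of indefinite sign. Where $W_\alpha/\alpha^2$ is small, we split $V$ into a positive term, which quantifies the chord--arc inequality, and a scalar curvature term, which is essentially a divergence.

Where $W_\alpha/\alpha^2$ is not small, we use a Dirac operator whose mass changes sign across $\Sigma$. Such operators go back to \cite{JR76}, and the link between their squares and surface interactions appears, for example, in \cite{MOP20}. We show that the absence of bound states would make a Fredholm operator of non-zero index invertible. This scheme is borrowed from the study of positive scalar curvature \cite{GL83,C20}. Our model operators are those of \cite{C78,JR81,W82}, and we use the magnetic Hardy inequality of \cite{LW99}.

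\subsection{Organisation of the paper}

Section~\ref{sec:gs} contains the ground state representation and the proof of Theorem~\ref{thm:main}\,(i). Theorems~\ref{thm:main}\,(ii) and~\ref{thm:bottom} are proven in Section~\ref{sec:lower}, and the corollaries in Section~\ref{sec:appl}. Two elementary lemmas are postponed to Appendix~\ref{app}.

\section{Ground state representation and its first applications}\label{sec:gs}

\subsection{Scaling and conventions}

The dilation by $\alpha/2$ preserves $L$ and reduces all statements to the case $\alpha=2$, which we assume from now on. We write $\rho:=\rho_2$, $W:=W_2$ and
\[
 Q[u]:=\int_{\R^d}\big(|\nabla u|^2+|u|^2\big)-2\int_\Sigma|u|^2,\qquad
 v:=\nabla f,\qquad p:=\rho*v,\qquad g(q):=\sqrt{1+|q|^2}.
\]
The upward unit normal of $\Sigma$ is $\nu:=(-v,1)/g(v)$. Positive constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $d$ and $L$. Further dependence is shown by subscripts. Unlabelled norms are $L^2$-norms.

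The number $W(x)$ is the minimum over $q\in\R^n$ of $\int\rho(z)|v(x+z)-q|^2dz$, attained at $q=p(x)$. Since $\rho(z-y)\le e^{|y|/2}\rho(z)$, we get
\begin{equation}\label{eq:W}
 W\le L^2,\qquad W(x+y)\le e^{|y|/2}W(x),\qquad \int_{B(x+y,1)}|v-p(x)|^2\lesssim e^{|y|/2}W(x).
\end{equation}
For $\varphi\in H^1(\R^n)$ we have $\|\varphi(\cdot+y)-\varphi\|\le|y|\|\nabla\varphi\|$. Hence, for bounded $b$ and $0<\eps\le1$,
\begin{equation}\label{eq:shift}
 \int|b|\,\big||\varphi(\cdot+y)|^2-|\varphi|^2\big|\le\eps\int|b||\varphi|^2+2\eps^{-1}\|b\|_\infty|y|^2\|\nabla\varphi\|^2.
\end{equation}

\subsection{The single layer potential}

Let $k(|\cdot|)$ be twice the decaying fundamental solution of $-\Delta+1$ in $\R^d$. Then $k>0$, $k'<0$ and
\begin{equation}\label{eq:k}
 \int_{\R^n}k(|z|)\,dz=1,\qquad k(r)+r|k'(r)|\lesssim r^{1-n}e^{-9r/10}.
\end{equation}
We define
\[
 U(X):=\int_\Sigma k(|X-Y|)\,d\sigma(Y),\quad X\in\R^d,\qquad\qquad V(x):=U(x,f(x))-1.
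\]
The function $U$ is positive and continuous, belongs to $H^1_{\rm loc}$, and solves $(-\Delta+1)U=2\delta_\Sigma$. The Lipschitz condition gives
\begin{equation}\label{eq:U}
 U(x,f(x)+t)\le Ce^{-c|t|}\quad(t\in\R),\qquad U(x,f(x)+t)\ge c\quad(|t|\le1).
\end{equation}
Testing the equation with $U|\xi|^2$, for a compactly supported $\xi\in H^1\cap L^\infty(\R^d)$, we obtain
\begin{equation}\label{eq:gs}
 Q[U\xi]=\int_{\R^d}U^2|\nabla\xi|^2-2\int_\Sigma(1+V)V|\xi|^2.
\end{equation}
By \eqref{eq:U} and a cut-off in $x_d$, this also holds for $\xi(x,x_d)=\varphi(x)$, with $\varphi$ Lipschitz and compactly supported. For such $\varphi$,
\begin{equation}\label{eq:test}
 Q[U\varphi]\le C\|\nabla\varphi\|^2-2\int_{\R^n}g(v)V|\varphi|^2,\qquad c\|\varphi\|\le\|U\varphi\|\le C\|\varphi\|.
\end{equation}

The next lemma shows that $V$ is quadratic in the deviation of $\Sigma$ from a hyperplane. For $|q|\le L$ we put
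\[
 h(x):=f(x)-q\cdot x,\qquad \Delta_zh(x):=h(x+z)-h(x),\qquad \Theta_q(v):=g(v)-g(q)-\nabla g(q)\cdot(v-q).
\]

\begin{lem}\label{lem:V}
With $r(z,s):=|(z,q\cdot z+s)|$, we have
\begin{equation}\label{eq:V}
 V(x)=\int_{\R^n}k\big(r(z,\Delta_zh(x))\big)\Theta_q(v(x+z))\,dz
 -\frac1{g(q)}\int_{\R^n}\int_0^{\Delta_zh(x)}\frac{|k'(r(z,s))|}{r(z,s)}\,s\,ds\,dz.
\end{equation}
Moreover, for all $\eps>0$ and $\varphi\in H^1(\R^n)$,
\begin{equation}\label{eq:VW}
 \int|V||\varphi|^2\le\eps\|\nabla\varphi\|^2+C_\eps\int W|\varphi|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $X:=(x,f(x))$ and $\nu_q:=(-q,1)/g(q)$. The field $Y\mapsto k(|Y-X|)\nu_q$ has flux one through the hyperplane with normal $\nu_q$ containing $X$. At $Y=X+(z,q\cdot z+s)$ its divergence is $k'(r)s/(rg(q))$, which is integrable. Its flux through small spheres about $X$ is negligible. Apply the divergence theorem between the hyperplane and $\Sigma$. Since $(1-\nu_q\cdot\nu)g(v)=\Theta_q(v)$, this gives \eqref{eq:V}.

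We have $r(z,s)\ge|z|$, $0\le\Theta_q(v)\lesssim|\nabla h|^2$ and $|\Delta_zh(x)|^2\le|z|^2\int_0^1|\nabla h(x+tz)|^2dt$. Take $q=p(x_0)$. By \eqref{eq:W} and \eqref{eq:k}, for fixed $z$ each of the two $z$-integrands in \eqref{eq:V} has integral over $x\in B(x_0,1)$ at most
\begin{equation}\label{eq:major}
 C|z|^{1-n}e^{-|z|/4}\,W(x_0).
\end{equation}
Hence $\int_{B(x_0,1)}|V|\lesssim W(x_0)$. Also, $V$ is bounded by \eqref{eq:U}. Multiply the inequality $|\varphi(x)|^2\le2|\varphi(x+y)|^2+2|\varphi(x+y)-\varphi(x)|^2$ by $|V(x)|$, integrate in $x$, and average over $y$ in a small ball. This proves \eqref{eq:VW}.
\end{proof}

\subsection{An upper bound on the counting function}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
For $u\in C_0^\infty(\R^d)$ and $0<\ell\le1$, put
\[
 \xi(x,t):=(u/U)(x,f(x)+t),\qquad F:=\frac1\ell\int_0^\ell\xi(\cdot,t)\,dt.
\]
By \eqref{eq:U} and \eqref{eq:gs},
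\[
 Q[u]+E\|u\|^2\ge c\int_{\R^n\times(0,\ell)}\big(|\nabla_x\xi|^2+|\p_t\xi|^2+E|\xi|^2\big)-C\int_{\R^n}|V||\xi(\cdot,0)|^2.
\]
Now $|\xi(\cdot,0)|^2\le2|F|^2+2\ell\int_0^\ell|\p_t\xi|^2dt$. We fix $\ell$ so small that the contribution of the last term is absorbed. Jensen's inequality and \eqref{eq:VW} then yield
\[
 Q[u]+E\|u\|^2\ge c\big(\|\nabla F\|^2+E\|F\|^2\big)-C\int W|F|^2.
\]
On a subspace where the left-hand side is negative definite, the linear map $u\mapsto F$ is therefore injective. The claim follows from the min-max principle.
\end{proof}

\section{A lower bound on the counting function}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:main}\,(ii)}

We use two propositions, which are proven in Subsections~\ref{ss:flat} and~\ref{ss:defect}.

\begin{prop}\label{prop:flat}
Let $d=3$, or let $d\ge4$ and $L\le L_0(d)$ with $L_0(d)$ sufficiently small. There is $\delta=\delta(d,L)>0$ such that
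\[
 \int g(v)V|\varphi|^2\ge c\int W|\varphi|^2-C\|\nabla\varphi\|^2
\]
for every compactly supported Lipschitz function $\varphi$ vanishing on $\{W>\delta\}$. For $d\ge4$ this set is empty.
\end{prop}

\begin{prop}\label{prop:defect}
Let $d=3$ and $\delta>0$. There are $R,E_0>0$, depending only on $\delta$ and $L$, with the following property. If $W(x_0)\ge\delta$, then some $u\in H^1(\R^3)$ vanishing for $|x-x_0|\ge R$ satisfies $Q[u]<-E_0\|u\|^2$.
\end{prop}

For $\varphi$ as in Proposition~\ref{prop:flat}, we obtain from \eqref{eq:test}
\begin{equation}\label{eq:flat}
 Q[U\varphi]+E\|U\varphi\|^2\le C\big(\|\nabla\varphi\|^2+E\|\varphi\|^2\big)-c\int W|\varphi|^2.
\end{equation}
For $d\ge4$, this proves the theorem.

Let $d=3$. We compare with $-\Delta-\lambda W$ for a small $\lambda$ with $\lambda L^2\le E_0$. For $E\ge E_0$ there is then nothing to prove, so let $E<E_0$. Choose a maximal family of points $x_i\in\{W>\delta\}$ with mutual distances at least $2R$, and let $M$ be its cardinality. Proposition~\ref{prop:defect} gives $M$ disjointly supported functions $u_i$ on which $Q+E$ is negative. We may thus assume that $M<\infty$.

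The balls $B(x_i,2R)$ cover $\{W>\delta\}$. Choose a cut-off $0\le\zeta\le1$ with $|\nabla\zeta|\le1/(2R)$, which vanishes on these balls and equals one outside $\bigcup_iB(x_i,4R)$. Suppose that $\varphi\in C_0^\infty(\R^2)$ has mean zero on each $B(x_i,4R)$. These balls have bounded overlap, so Poincar\'e's inequality gives
\[
 \|\nabla(\zeta\varphi)\|^2\lesssim\|\nabla\varphi\|^2,\qquad \int W|\zeta\varphi|^2\ge\int W|\varphi|^2-C\|\nabla\varphi\|^2.
\]
By \eqref{eq:flat}, for a sufficiently small $\lambda=\lambda(L)>0$,
\[
 Q[U\zeta\varphi]+E\|U\zeta\varphi\|^2\le C\Big(\|\nabla\varphi\|^2+E\|\varphi\|^2-\lambda\int W|\varphi|^2\Big).
\]
Let the form in brackets be negative definite on a $K$-dimensional subspace of $C_0^\infty(\R^2)$. After imposing the $M$ mean value conditions, we get a space of functions $U\zeta\varphi$ of dimension at least $K-M$ on which $Q+E$ is negative definite. Their supports are disjoint from those of the $u_i$. Hence $\N_{-1-E}(\mathsf H_{2,\Sigma})\ge K$, which proves Theorem~\ref{thm:main}\,(ii). \qed

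\subsection{The almost flat region}\label{ss:flat}

For $|q|\le L$, let $G:=I+q\otimes q$ and $r_q:=(z\cdot Gz)^{1/2}=r(z,0)$. Since $\nabla^2g(q)=G^{-1}/g(q)$, the quadratic part of $g(v)V$ in \eqref{eq:V} is
\[
 P_q[h](x):=\frac12\int_{\R^n}\Big(k(r_q)\,(\nabla h\cdot G^{-1}\nabla h)(x+z)-\frac{|k'(r_q)|}{r_q}|\Delta_zh(x)|^2\Big)dz.
\]
We also introduce
\begin{align*}
 \Gamma_q[h](x)&:=\frac14\int_{\R^n}\frac{|k'(r_q)|}{r_q}\int_0^1\!\!\int_0^1\big|z\cdot\big(\nabla h(x+tz)-\nabla h(x+sz)\big)\big|^2ds\,dt\,dz,\\
 S_q[h]&:=\big(\operatorname{tr}G^{-1}\nabla^2h\big)^2-\operatorname{tr}\big((G^{-1}\nabla^2h)^2\big).
\end{align*}
Both are unchanged when an affine function is added to $h$. Finally, let $\Psi$ be the function on $(0,\infty)$ which vanishes at infinity and satisfies
\[
 \Psi'(s)=-s^{2-n}\int_s^\infty k(r)r^{n-2}dr,
\]
and put $\Psi_q(z):=\frac12\Psi(r_q)$. Then $\int\Psi_q=b_0/g(q)$, where $b_0$ is a positive constant. The following lemmas are proven in Appendix~\ref{app}.

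\begin{lem}\label{lem:quad}
If $h$ is smooth and its derivatives of positive order are bounded, then $P_q[h]=\Gamma_q[h]-\Psi_q*S_q[h]$.
\end{lem}

\begin{lem}\label{lem:korn}
If $B$ is a ball of radius $1/4$ and $u$ is a smooth gradient field on $\overline B$, then
\[
 \min_{a\in\R^n}\int_B|u-a|^2\lesssim\int_B\int_B\big|(u(y)-u(y'))\cdot(y-y')\big|^2dy\,dy'.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Steps 1--4 are valid for all $d$ and $L$. Fix a radial probability density $\omega\in C_0^\infty(B(0,1))$ which is positive for $|x|\le1/2$. For $0<\eta<1/8$, put
\[
 \omega_\eta:=\eta^{-n}\omega(\cdot/\eta),\qquad f_\eta:=\omega_\eta*f,\qquad v_\eta:=\nabla f_\eta,\qquad \Var_\eta:=\omega_\eta*|v|^2-|v_\eta|^2.
\]

\step1 Fix $x_0$ and $0<\tau<1/8$. Let $W_0:=W(x_0)$, $q:=p(x_0)$, $B:=B(x_0,1/4)$ and $h_\eta:=\omega_\eta*h$. We claim that
\begin{equation}\label{eq:step1}
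 \omega*(g(v)V)(x_0)\ge\omega*P_q[h_\eta](x_0)+c\int_B\Var_\eta-\big(C\tau+C_\tau\eta+C_{\tau,\eta}W_0^{1/d}\big)W_0.
\end{equation}

By \eqref{eq:major}, restricting the integrals in \eqref{eq:V} to the shell $\tau<|z|<1/\tau$ changes the left-hand side by $O(\tau W_0)$. The same is true for $\omega*P_q[h_\eta](x_0)$, uniformly in $\eta$. We therefore work on the shell.

On $B(x_0,2+1/\tau)$ we have $\int|\nabla h|^2\le C_\tau W_0$ and $|\nabla h|\le2L$. Morrey's inequality with exponent $d=n+1$ gives $|\Delta_zh(x)|\le C_\tau W_0^{1/d}$ for $x\in B(x_0,1)$ and $z$ in the shell. Hence we may replace $r(z,\cdot)$ by $r_q$ in \eqref{eq:V}, with an error at most $C_\tau W_0^{1+1/d}$.

With an error of the same size we may replace the factor $g(v(x))$ by $g(q)$. Indeed, the two differ by at most $|\nabla h(x)|$. The first term of \eqref{eq:V}, restricted to the shell, is pointwise at most $C_\tau W_0$, while $\int_{B(x_0,1)}|\nabla h|\lesssim W_0^{1/2}$. In the second term we bound one factor $|\Delta_zh|$ uniformly and apply the Cauchy--Schwarz inequality to $|\nabla h||\Delta_zh|$.

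Next, the $L^2$-norm of $h-h_\eta$ on $B(x_0,1+1/\tau)$ is at most $C_\tau\eta W_0^{1/2}$. So we may replace $h$ by $h_\eta$ in the second term, with an error at most $C_\tau\eta W_0$.

The first term has become $g(q)\int\Omega(y)\Theta_q(v(x_0+y))\,dy$, where $\Omega$ is the convolution of $\omega$ with the restriction of $k(r_q)$ to the shell. We have $|\nabla\Omega|\le C_\tau$, and $\Omega\ge c$ on $B(0,1/4)$. Replacing $\Omega$ by $\omega_\eta*\Omega$ costs at most $C_\tau\eta W_0$. The uniform convexity of $g$ on $\{|q|\le L\}$ gives
\[
 \omega_\eta*\Theta_q(v)\ge\Theta_q(v_\eta)+c\Var_\eta.
\]
Finally, $|\nabla h_\eta|\le C_{\tau,\eta}W_0^{1/2}$ on $x_0+\operatorname{supp}\Omega$, and
\[
 g(q)\Theta_q(v_\eta)=\tfrac12\nabla h_\eta\cdot G^{-1}\nabla h_\eta+O(|\nabla h_\eta|^3).
\]
This proves \eqref{eq:step1}.

\step2 We estimate the positive terms. Let
\[
 W^\circ(x):=\min_{a\in\R^n}\int_{B(x,1/8)}|v-a|^2.
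\]
In $\omega*\Gamma_q[f_\eta](x_0)$, keep only $s\le1/4$ and $t\ge3/4$, and use the variables $y=x+tz$, $y'=x+sz$. Every pair $(y,y')\in B\times B$ arises with $|x-x_0|\le1/2$ and $|z|\le1$. By Lemma~\ref{lem:korn},
\[
 \omega*\Gamma_q[f_\eta](x_0)\ge c\min_a\int_B|v_\eta-a|^2.
\]
Since $\Var_\eta+|v_\eta-a|^2=\omega_\eta*|v-a|^2$, it follows that
\begin{equation}\label{eq:step2}
 \omega*\Gamma_q[f_\eta](x_0)+\int_B\Var_\eta\ge cW^\circ(x_0).
\end{equation}
The means of $v$ over $B(y,1/8)$ and $B(y',1/8)$ differ by $O\big((W^\circ(y)+W^\circ(y'))^{1/2}\big)$ when $|y-y'|\le1/8$. Averaging this over the centres and summing along chains of balls loses only a power of the length of the chain. Hence $W\lesssim e^{-|\cdot|/4}*W^\circ$. Together with \eqref{eq:shift} for $\eps=1$, this gives
\begin{equation}\label{eq:chain}
 \int W^\circ|\varphi|^2\ge c\int W|\varphi|^2-C\|\nabla\varphi\|^2.
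\end{equation}
The constants in this step do not depend on $\tau$ or $\eta$.

\step3 We turn to the term containing $S_q$. The kernel $\widetilde\Psi_q:=\omega*\Psi_q$ satisfies $|\widetilde\Psi_q(z)|+|\nabla_q\widetilde\Psi_q(z)|\lesssim e^{-7|z|/8}$. By \eqref{eq:W},
\begin{equation}\label{eq:hess}
 |\nabla^2f_\eta|^2\le C_\eta W,\qquad |v_\eta(x+z)-p(x)|\le C_\eta e^{|z|/4}W(x)^{1/2}.
\end{equation}
Consider
\[
 Z(x):=\int\widetilde\Psi_{p(x)}(z)\,S_{p(x)}[f_\eta](x+z)\,dz.
\]
Since $1/2+1/4<7/8$, replacing $p(x)$ by $v_\eta(x+z)$ in both places changes $Z(x)$ by at most $C_\eta W(x)^{3/2}$. The new integrand has the form $b(x+z,z)$, with $|b(y,z)|\le C_\eta e^{-7|z|/8}W(y)$ and
\[
 \int b(y,z)\,dz=b_0\mathcal R_\eta(y),\qquad \mathcal R_\eta:=\frac{S_{v_\eta}[f_\eta]}{g(v_\eta)}.
\]
(The function $\mathcal R_\eta$ is the scalar curvature of the graph of $f_\eta$ times its area density.) We apply \eqref{eq:shift} for each $z$. If $\varphi$ vanishes on $\{W>\delta\}$, then for every $\eps>0$
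\begin{equation}\label{eq:step3}
 \int Z|\varphi|^2\le b_0\int\mathcal R_\eta|\varphi|^2+(\eps+C_\eta\delta^{1/2})\int W|\varphi|^2+C_{\eps,\eta}\|\nabla\varphi\|^2.
\end{equation}

\step4 By \eqref{eq:shift} and \eqref{eq:VW}, the integrals of $g(v)V$ and of $\omega*(g(v)V)$ against $|\varphi|^2$ differ by at most $\eps\int W|\varphi|^2+C_\eps\|\nabla\varphi\|^2$. We multiply \eqref{eq:step1} by $|\varphi(x_0)|^2$, integrate, and insert Lemma~\ref{lem:quad}, \eqref{eq:step2}, \eqref{eq:chain} and \eqref{eq:step3}. Choosing first $\eps$ and $\tau$, then $\eta$, and then $\delta$ sufficiently small, we obtain
\begin{equation}\label{eq:step4}
 \int g(v)V|\varphi|^2\ge c\int W|\varphi|^2-b_0\int\mathcal R_\eta|\varphi|^2-C\|\nabla\varphi\|^2.
\end{equation}
From now on, $\eta$ and $\delta$ are fixed in terms of $d$ and $L$.

\step5 If a smooth vector field $Y$ satisfies $|Y|^2\lesssim W$, integration by parts gives
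\begin{equation}\label{eq:div}
 \Big|\int(\operatorname{div}Y)|\varphi|^2\Big|\le\eps\int W|\varphi|^2+C_\eps\|\nabla\varphi\|^2.
\end{equation}
For $d=3$ we have $\mathcal R_\eta=2g(v_\eta)^{-3}\det\nabla^2f_\eta$. Choose a smooth function $J$ on $\R^2$ with $\p_1J=2g^{-3}$. Then
\[
 \mathcal R_\eta=\p_1\big(J(v_\eta)\,\p_2^2f_\eta\big)-\p_2\big(J(v_\eta)\,\p_1\p_2f_\eta\big),
\]
and the claim follows from \eqref{eq:hess}, \eqref{eq:step4} and \eqref{eq:div}.

For $d\ge4$ and $L\le1$, we use \eqref{eq:step4} with the constants corresponding to the Lipschitz bound $1$. We have
\[
 \mathcal R_\eta=\operatorname{div}\big(\Delta f_\eta\nabla f_\eta-\nabla^2f_\eta\nabla f_\eta\big)+O(L^2W),
\]
with an implied constant depending only on $d$. If $L_0$ is small enough, the last term is absorbed in \eqref{eq:step4}, and $W\le L_0^2\le\delta$ everywhere.
\end{proof}

\subsection{Auxiliary Dirac operators}

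Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian matrices on $\C^N$ with $\gamma_j^2=1$. For $d=3$, let $a\colon\R^2\to\R^2$ be a bounded Lipschitz vector potential whose field $\mathcal B:=\p_1a_2-\p_2a_1$ satisfies $|\mathcal B|\le1/4$. For $d\ge4$, let $a=0$ and $\mathcal B=0$. We write $\nabla_a:=\nabla+ia$, both on $\R^n$ and, with $a_d:=0$, on $\R^d$. Define
\[
 A:=\gamma\cdot\nabla_a+m,\qquad m(x,x_d):=\operatorname{sign}(x_d-f(x)).
\]
Since $\nabla m=2\nu\delta_\Sigma$, integration by parts gives, for $\psi\in H^1(\R^d;\C^N)$,
\begin{equation}\label{eq:Lich}
 \|A\psi\|^2\ge\|\nabla_a\psi\|^2+\|\psi\|^2-2\int_\Sigma\langle\psi,\gamma\cdot\nu\,\psi\rangle-\int|\mathcal B||\psi|^2.
\end{equation}

The next lemma converts a lower bound on the scalar form $Q$ into coercivity of $A$.

\begin{lem}\label{lem:coer}
For $\psi\in H^1(\R^d;\C^N)$, put
\[
 \mathcal E[\psi]:=2\|A\psi\|^2-Q[|\psi|]+\int|\mathcal B||\psi|^2,\qquad F(x):=\int_0^1\psi(x,f(x)+t)\,dt.
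\]
Then the following statements hold:
\begin{itemize}
\item[(i)] $\|\nabla_aF\|^2+\int W|F|^2\lesssim\mathcal E[\psi]$;
\item[(ii)] if $w\colon\R^n\to(0,2]$ is Lipschitz and $|\nabla w|\le w/2$, then $\|w\psi\|^2\lesssim\|wF\|^2+\mathcal E[\psi]$.
\end{itemize}
The constants do not depend on $a$ or $w$.
\end{lem}

\begin{proof}
\step1 Where $\psi\ne0$, let $\hat\psi:=\psi/|\psi|$ and
\[
 T_j:=(\nabla_a)_j\psi-(\p_j|\psi|)\hat\psi,\qquad e_j:=\langle\hat\psi,\gamma_j\hat\psi\rangle.
\]
On the zero set of $\psi$, where $\nabla_a\psi=0$ almost everywhere, put $T=0$ and $e=0$. Then $|\nabla_a\psi|^2=|\nabla|\psi||^2+|T|^2$, and $e\in\R^d$ satisfies $|e|\le1$. With $\Pi(x):=1-\gamma\cdot\nu(x)$, we have
\begin{equation}\label{eq:Pi}
 |\Pi\psi|^2=(2-2e\cdot\nu)|\psi|^2\ge|e-\nu|^2|\psi|^2.
\end{equation}
Thus \eqref{eq:Lich} yields
\begin{equation}\label{eq:E}
 \mathcal E[\psi]\ge\|A\psi\|^2+\|T\|^2+\int_\Sigma|\Pi\psi|^2.
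\end{equation}
Next, $A\psi=(\gamma\cdot\nabla|\psi|+m|\psi|)\hat\psi+\sum_j\gamma_jT_j$. For $X\in\R^d$ and $\lambda\in\R$,
\[
 |(\gamma\cdot X+\lambda)\hat\psi|^2=|X|^2+\lambda^2+2\lambda X\cdot e\ge|X+\lambda e|^2.
\]
Therefore, almost everywhere,
\begin{equation}\label{eq:point}
 (\nabla_a)_j\psi=-me_j\psi+O(|A\psi|+|T|),\qquad j=1,\dots,d.
\end{equation}

\step2 Write $\psi_t(x):=\psi(x,f(x)+t)$, and let $Y(x)$ be the integral of $|A\psi|+|T|$ over the vertical segment $0<t<1$. On this segment $m=1$, and \eqref{eq:point} for $j=d$ is an ordinary differential equation with a real scalar coefficient of modulus at most one. For almost every $x$, it gives
\[
 \psi_t=\lambda_t\psi_0+O(Y),\qquad \tfrac13\le\lambda_t\le3,\qquad 0\le t\le1.
\]
Consequently,
\begin{equation}\label{eq:vert}
 |\psi_0|\lesssim|F|+Y,\qquad |\Pi\psi_t|+|\Pi F|\lesssim|\Pi\psi_0|+Y.
\end{equation}
The derivative of $\psi_t$ with respect to $x_j$ is a derivative of $\psi$ along a bounded vector orthogonal to $\nu(x)$. Hence \eqref{eq:point}, \eqref{eq:Pi} and \eqref{eq:vert} give $|\nabla_aF|\lesssim|\Pi\psi_0|+Y$. By \eqref{eq:E},
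\begin{equation}\label{eq:F}
 \|\nabla_aF\|^2+\|\Pi F\|^2+\|Y\|^2\lesssim\mathcal E[\psi].
\end{equation}

\step3 Let $F_z(x):=\exp\big(i\int_0^1z\cdot a(x+tz)\,dt\big)F(x+z)$, so that $\|F_z-F\|\le|z|\|\nabla_aF\|$. The anticommutation relations give
\[
 |\nu(x+z)-\nu(x)||F(x)|=|(\Pi(x+z)-\Pi(x))F(x)|\le|\Pi F|(x)+|\Pi F|(x+z)+2|F_z-F|(x).
\]
Also $W(x)\lesssim\int\rho(z)|\nu(x+z)-\nu(x)|^2dz$. Squaring, integrating and using \eqref{eq:F}, we obtain (i).

For (ii), apply \eqref{eq:Lich} to $w\psi$. Since $\|A(w\psi)\|^2\le2\|wA\psi\|^2+\frac12\|w\psi\|^2$ and $|\mathcal B|\le1/4$, we get
\[
 \tfrac14\|w\psi\|^2\le2\|wA\psi\|^2+2\int_\Sigma w^2|\psi|^2.
\]
It remains to use \eqref{eq:E}, \eqref{eq:vert} and \eqref{eq:F}.
\end{proof}

We also need a Fredholm criterion. Let $D$ be a first order system on $\R^d$ with constant elliptic principal part and bounded coefficients. We call $D$ \emph{gapped} if there are $\kappa,r_0>0$ such that
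\[
 \|D\psi\|\ge\kappa\|\psi\|\quad\text{and}\quad\|D^*\psi\|\ge\kappa\|\psi\|
\]
whenever $\psi\in H^1$ vanishes either on $\{|x|\le r_0\}$ or on $\Sigma$.

\begin{lem}\label{lem:fred}
A gapped operator $D\colon H^1\to L^2$ is Fredholm. Suppose further that its coefficients are independent of $x_d$, except for a constant matrix times $m$, and that it stays gapped when $f$ is replaced by $sf$, $0\le s\le1$. Then its index does not depend on $s$.
\end{lem}

\begin{proof}
Using slowly varying cut-offs in $x$ and in $x_d-f(x)$, write $1=\chi_1+\chi_2+\chi_3$. Here $\chi_1$ has compact support, $\chi_2$ vanishes for $|x|\le r_0$, $\chi_3$ vanishes on $\Sigma$, and all gradients are much smaller than $\kappa$. The commutators of $D$ with the $\chi_j$ are then absorbed, and ellipticity gives $\|\psi\|_{H^1}\le C_D(\|D\psi\|+\|\chi_1\psi\|)$. The same holds for $D^*$, so $D$ is Fredholm by Rellich's theorem.

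The map $(x,t)\mapsto(x,sf(x)+t)$ induces isomorphisms of $H^1$ and of $L^2$. It turns $m$ into $\operatorname{sign}t$, and $\p_j$ into $\p_j-s(\p_jf)\p_t$ for $j\le n$. The resulting family of Fredholm operators is norm continuous in $s$.
\end{proof}

For $f=0$, indices will be computed by separation of variables. Let $\phi$ be bounded, odd, non-decreasing and not zero. In $L^2(\R)$, in the sense of forms,
\begin{equation}\label{eq:1d}
 \ker(-\p^2+\phi^2-\phi')=\C\, e^{-\int\phi},\qquad \ker(-\p^2+\phi^2+\phi')=\{0\},
\end{equation}
because these operators are $(\pm\p+\phi)^*(\pm\p+\phi)$. We use this for $\phi=\operatorname{sign}$ and for multiples of
\[
 \phi_\Lambda(t):=\max\{-1,\min\{1,t/\Lambda\}\},\qquad\Lambda>0.
\]

\subsection{The non-flat region}\label{ss:defect}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
We take $x_0=0$ and use polar coordinates $(r,\vartheta)$ in $\R^2$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices.

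\step1 We spread half a flux quantum so thinly that Lemma~\ref{lem:coer} controls its field. For $0<\eps\le1/8$, define $\theta(r)$ and $w(r)>0$ by
\[
 w^2=e^{-r/2}+\frac{\theta^2}{(4+r)^2},\qquad \theta'=\eps rw^2,\qquad\theta(0)=0,
\]
up to the radius $R_1$ at which $\theta=1/2$. This radius is finite, because $\theta>0$ for $r>0$ and $\theta'\ge\eps\theta^2r/(4+r)^2$. Also $R_1\ge2$. For $r\ge R_1$, put $\theta:=1/2$ and keep the formula for $w$.

Let $a:=\theta\nabla\vartheta$. Then $w^2\le2$, $|\nabla w|\le w/2$ and $0\le\mathcal B\le\eps w^2\le1/4$. As $0\le\theta\le1/2$, Fourier expansion in $\vartheta$ gives
\[
 \|\nabla_{\pm a}F\|^2\ge\int\frac{\theta^2}{r^2}|F|^2.
\]
Moreover, $W\ge\delta e^{-r/2}$ by \eqref{eq:W}. Hence Lemma~\ref{lem:coer} yields
\begin{equation}\label{eq:C1}
 \|w\psi\|^2\le C_1\mathcal E[\psi],\qquad C_1=C_1(\delta,L),
\end{equation}
for each of the four operators $A=\pm\sigma\cdot\nabla_{\pm a}+m$. The constant $C_1$ does not depend on $\eps$. We now fix $\eps:=\min\{1/8,1/(4C_1)\}$, which fixes $R_1$ and $w$.

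Next, fix $0<\mu_0<1/100$ such that
\[
 \frac{2\mu_0}{R_1}<\frac1{8C_1}\min_{r\le2R_1}w^2,\qquad\text{and put}\qquad R:=2R_1+\frac2{\mu_0},\qquad E_0:=\frac1{4C_1}\min_{r\le R}w^2.
\]
These numbers depend only on $\delta$ and $L$. Suppose, for contradiction, that $Q[u]\ge-E_0\|u\|^2$ for all $u$ vanishing for $r\ge R$. For $\psi$ vanishing there, we get $\mathcal E[\psi]\le2\|A\psi\|^2+\|w\psi\|^2/(2C_1)$. By \eqref{eq:C1}, this means $\|w\psi\|^2\le4C_1\|A\psi\|^2$.

Let $\chi(r)$ equal one for $r\le2R_1$ and zero for $r\ge R$, with $|\chi'|\le\mu_0/2$. Applying the last inequality to $\chi\psi$, we find that for all $\psi\in H^1(\R^3;\C^2)$
\begin{equation}\label{eq:A}
 \|A\psi\|^2\ge\int\Big(\frac{w^2\chi^2}{8C_1}-|\chi'|^2\Big)|\psi|^2.
\end{equation}

\step2 For a bounded Lipschitz function $\Phi\colon\R^2\to\C$, consider
\[
 D:=\begin{pmatrix}A_1&\overline\Phi\\-\Phi&A_2\end{pmatrix},\qquad
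 A_1:=\sigma\cdot\nabla_a+m,\qquad A_2:=-\sigma\cdot\nabla_{-a}+m.
\]
We have $A_2^*(\Phi\psi_1)=\Phi A_1\psi_1+\sigma\cdot(\nabla\Phi-2ia\Phi)\psi_1$. The derivatives of $\psi=(\psi_1,\psi_2)$ therefore cancel in the mixed terms of $\|D\psi\|^2$, and
\begin{equation}\label{eq:D}
 \|D\psi\|^2\ge\|A_1\psi_1\|^2+\|A_2\psi_2\|^2+\int\big(|\Phi|^2-2|\nabla\Phi-2ia\Phi|\big)|\psi|^2.
\end{equation}
The adjoint $D^*$ is obtained by replacing $(\sigma,\Phi)$ with $(-\sigma,-\Phi)$, so it obeys the analogous bound.

We choose $\Phi:=\mu(r)e^{i\vartheta}$, where $\mu=0$ for $r\le R_1$, $\mu=\mu_0$ for $r\ge2R_1$, and $\mu$ is affine in between. Since $2a=\nabla\vartheta$ for $r\ge R_1$, we have $|\nabla\Phi-2ia\Phi|=\mu'$. By \eqref{eq:A} and \eqref{eq:D}, both $\|D\psi\|^2$ and $\|D^*\psi\|^2$ are at least
\[
 \int\Big(\frac{w^2\chi^2}{8C_1}-|\chi'|^2+\mu^2-2\mu'\Big)|\psi|^2.
\]
The bracket is everywhere positive by the choice of $\mu_0$ and $\chi$. Thus $D$ and $D^*$ are injective.

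\step3 We show that $D$ has index $-1$, which contradicts Step 2. If $\psi$ vanishes on $\Sigma$, then \eqref{eq:Lich} gives $\|A_j\psi_j\|^2\ge\frac34\|\psi_j\|^2$. By \eqref{eq:D}, for any Lipschitz $f$ and any $a$ with $|\mathcal B|\le1/4$, the operator $D$ is therefore gapped provided that
\begin{equation}\label{eq:gap}
 \sup|\nabla\Phi-2ia\Phi|\le\tfrac14,\qquad \liminf_{r\to\infty}\big(|\Phi|^2-2|\nabla\Phi-2ia\Phi|\big)>0.
\end{equation}
We perform three deformations, none of which changes the index.

First, we deform $f$ to $0$ by Lemma~\ref{lem:fred}. Second, we deform $a$ linearly to $0$. Condition \eqref{eq:gap} persists because $|\nabla\Phi|+2|a\Phi|$ is at most $2\mu_0$ and tends to zero at infinity. Third, we deform $\Phi$ linearly to $\mu_0(\phi_\Lambda(x_1)+i\phi_\Lambda(x_2))$, with $\Lambda$ large. Along this path $\operatorname{Re}(e^{-i\vartheta}\Phi)\ge\mu_0/\sqrt2$ for large $r$, so \eqref{eq:gap} persists again.

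For the final operator, put $u_j:=\mu_0\phi_\Lambda(x_j)$ for $j=1,2$, $u_3:=\operatorname{sign}x_3$, and $S_j:=\sigma_j\otimes\sigma_j$. A direct computation gives
\[
 D^*D=\sum_{j=1}^3\big(-\p_j^2+u_j^2-u_j'S_j\big),
\]
and $DD^*$ is given by the same formula with $-S_3$ in place of $S_3$. The $S_j$ are commuting Hermitian involutions with $S_1S_2S_3=-1$, and their four joint eigenspaces are one-dimensional. By \eqref{eq:1d}, the kernel of $D$ requires $(S_1,S_2,S_3)=(1,1,1)$, which is impossible. The kernel of $D^*$ requires $(S_1,S_2,S_3)=(1,1,-1)$ and is one-dimensional. Hence the index is $-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bottom}}

On the exterior algebra of $\C^d$, let $\beta_j$ be exterior multiplication by the $j$-th basis vector. Put $c_j:=\beta_j-\beta_j^*$ and $\hat c_j:=\beta_j+\beta_j^*$. These $2d$ matrices anticommute, and the $\gamma_j:=\hat c_dc_j$ are anticommuting Hermitian involutions. With $a=0$ and $\Lambda>2n$, consider the self-adjoint operator
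\[
 D:=\sum_{j=1}^dc_j\p_j+\hat c_dm+\sum_{j=1}^n\hat c_j\phi_\Lambda(x_j)=\hat c_dA+\sum_{j=1}^n\hat c_j\phi_\Lambda(x_j).
\]
It exchanges forms of even and odd degree, and
\begin{equation}\label{eq:Witten}
 \|D\psi\|^2\ge\|A\psi\|^2+\int\Big(\sum_{j=1}^n\phi_\Lambda(x_j)^2-\frac n\Lambda\Big)|\psi|^2.
\end{equation}
Its part mapping even forms to odd forms is therefore gapped for every $f$. For $f=0$, the variables in $D^2$ separate. Since $c_j\hat c_j=2\beta_j\beta_j^*-1$, it follows from \eqref{eq:1d} that the kernel is spanned by a single form of degree zero. By Lemma~\ref{lem:fred}, the index equals one for every $f$. So $D$ has a normalised zero mode $\psi$, and \eqref{eq:Witten} gives $\|A\psi\|^2\le n/\Lambda$.

Let $E_*:=-1-\inf\sigma(\mathsf H_{2,\Sigma})$ and $\lambda:=\inf\sigma(-\Delta+W)\in[0,L^2]$. Then $\mathcal E[\psi]\le2n/\Lambda+E_*$. Lemma~\ref{lem:coer} with $w=1$ yields
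\[
 \lambda=\lambda\|\psi\|^2\lesssim\lambda\|F\|^2+\mathcal E[\psi]\lesssim\mathcal E[\psi]\le2n/\Lambda+E_*.
\]
Letting $\Lambda\to\infty$ proves the bound. If $\nabla f$ is periodic and non-constant, then $W$ is periodic, continuous and positive, so that $\lambda>0$. \qed

\section{Spectral asymptotics and the number of bound states}\label{sec:appl}

We use two known facts about bounded functions $\mathcal V\ge0$ on $\R^2$. First, $\N_0(-\Delta-\mathcal V)\ge1$ unless $\mathcal V=0$ \cite{S76}. Second, by \cite{GNY04} there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:GNY}
 \N_0(-\Delta-\mathcal V)\ge\Big\lfloor c_0\int_{\R^2}\mathcal V\Big\rfloor.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:3d}]
(i) Suppose that $W$ tends to zero at infinity. Theorem~\ref{thm:main}\,(i) gives $\N_{-1-E}(\mathsf H_{2,\Sigma})<\infty$ for all $E>0$. Conversely, apply \eqref{eq:test} and \eqref{eq:VW} to wide bump functions with disjoint supports moving to infinity. This gives $\inf\sess(\mathsf H_{2,\Sigma})\le-1$.

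If $W$ does not tend to zero, Proposition~\ref{prop:defect} provides infinitely many disjointly supported functions with $Q[u]<-E_0\|u\|^2$.

(ii) The lower bound follows from Theorem~\ref{thm:main}\,(ii) and the two facts above. For the upper bound, let $C$ be as in Theorem~\ref{thm:main}\,(i), and let $\bar\varphi(x)$ be the mean of $\varphi$ over $B(x,\ell)$. Fix $\ell$ so small that $C\int W|\varphi-\bar\varphi|^2\le\frac14\|\nabla\varphi\|^2$. On the hyperplane $\bar\varphi(0)=0$ we have the standard bound $|\bar\varphi(x)|^2\lesssim\ln(2+|x|)\|\nabla\varphi\|^2$.

Take a $K$-dimensional subspace of this hyperplane on which $-\Delta-CW$ is negative, and a basis $\varphi_j$ with orthonormal gradients. Then $4C\int W|\bar\varphi_j|^2\ge1$ for each $j$. By Bessel's inequality, $\sum_j|\bar\varphi_j(x)|^2\lesssim\ln(2+|x|)$. Hence $K\lesssim\int W\ln(2+|x|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
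Here $v$ depends only on $x/|x|$.

(i) As $v$ is bounded, $W$ tends to zero if and only if the mean oscillation of $v$ on $B(x,1)$ tends to zero as $|x|\to\infty$. Such balls correspond to arcs of $\mathbb S^1$ of length comparable to $1/|x|$. Now apply Corollary~\ref{cor:3d}\,(i).

(ii) Let $R:=E^{-1/2}$. Take a subspace on which $\|\nabla\varphi\|^2<\lambda\int_{B(0,R)}W|\varphi|^2$, and impose mean zero on $B(0,2R)$. For a standard cut-off $\chi$ supported in $B(0,2R)$ and equal to one on $B(0,R)$, Poincar\'e's inequality gives $\|\nabla(\chi\varphi)\|^2+E\|\chi\varphi\|^2\lesssim\|\nabla\varphi\|^2$. For small $\lambda$, Theorem~\ref{thm:main}\,(ii) and \eqref{eq:GNY} thus yield
\begin{equation}\label{eq:loc}
 N(E)\ge c\int_{B(0,E^{-1/2})}W-2.
\end{equation}
Let $\hat v_j$ be the Fourier coefficients of $v$ on $\mathbb S^1$. For $r\ge2$, restricting the variance to a polar rectangle of unit size gives
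\[
 r^2\int_0^{2\pi}W(r,\vartheta)\,d\vartheta\ge cr^3\int_{-1/r}^{1/r}\|v(\cdot+t)-v\|^2_{L^2(\mathbb S^1)}\,dt\ge c\sum_j\min\{j^2,r^2\}|\hat v_j|^2.
\]
By \eqref{eq:loc}, $\liminf N(E)/|\ln E|\ge c\sum_jj^2|\hat v_j|^2$. This sum is positive, and it is infinite when $v\notin H^1(\mathbb S^1)$.

If $v\in H^1(\mathbb S^1)$, the bound $W(x)\le\int\rho(z)|v(x+z)-v(x)|^2dz$ gives $r^2\int_0^{2\pi}W\,d\vartheta\le C_f$. By the Sobolev inequality on the circle, in the variable $t=\ln r>0$ the form of $-\Delta-CW+E$ is bounded from below by
\[
 \iint\Big(|\p_t\varphi|^2+\tfrac12|\p_\vartheta\varphi|^2+(Ee^{2t}-C_f)|\varphi|^2\Big)dt\,d\vartheta.
\]
We use Neumann bracketing at $t=0$ and at $t=\frac12\ln(C_f/E)$. The unit disc contributes a bounded number of negative eigenvalues, the finite cylinder at most a constant times $|\ln E|$, and the remaining part none.

(iii) The assumptions give $W(x)\asymp(1+|x|)^{-2s}$. Let $\lambda>0$. We have $\lambda W\ge2E$ on a cube of side comparable to $E^{-1/(2s)}$. Dirichlet bracketing on this cube bounds $\N_{-E}(-\Delta-\lambda W)$ from below by a multiple of $E^{n/2-n/(2s)}$.

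For the upper bound, use Neumann bracketing on dyadic shells. The shell of radius $r\ge1$ contributes at most a multiple of $r^{n(1-s)}$, and nothing once $r$ exceeds a multiple of $E^{-1/(2s)}$. The sum has the same order as the lower bound. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
We have
\[
 W(x)\le\int\rho(z)|z|^2\int_0^1|\nabla^2f(x+tz)|^2dt\,dz.
\]
Hence $\|W\|_{L^{n/2}}\lesssim\|\nabla^2f\|_{L^n}^2$. The first claim follows from Theorem~\ref{thm:main}\,(i) and the Cwikel--Lieb--Rozenblum bound $\N_0(-\Delta-\mathcal V)\le C_n\int\mathcal V^{n/2}$, valid for $\mathcal V\ge0$ and $n\ge3$ \cite[Thm.~XIII.12]{RS78}. If $|\nabla^2f|\le\eps/|x|$, then Hardy's inequality, applied to each translate, gives $\int W|\varphi|^2\lesssim\eps^2\|\nabla\varphi\|^2$. This proves the second claim.
\end{proof}

\appendix
\section{The quadratic forms $P_q$ and $\Gamma_q$}\label{app}

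\begin{proof}[Proof of Lemma~\ref{lem:quad}]
The substitution $x\mapsto G^{1/2}x$ reduces the claim to $q=0$. Let $u:=\nabla h$ and $\hat z:=z/|z|$. Since $\Delta_zh(x)=\int_0^1z\cdot u(x+tz)\,dt$, we have
\[
 |\Delta_zh(x)|^2=\int_0^1|z\cdot u(x+tz)|^2dt-\frac12\int_0^1\!\!\int_0^1\big|z\cdot\big(u(x+tz)-u(x+sz)\big)\big|^2ds\,dt.
\]
The second term produces $\Gamma_0[h]$. In the first term we pass to polar coordinates and exchange the two radial integrations. This gives
\[
 2(P_0[h]-\Gamma_0[h])(x)=\int\Big(k(|z|)|u(x+z)|^2-b(|z|)|\hat z\cdot u(x+z)|^2\Big)dz,
\]
where
\[
 b(s):=s^{1-n}\int_s^\infty|k'(r)|r^{n-1}dr=k(s)-(n-1)\Psi'(s)/s.
\]
The radial function $\Psi$ belongs to $W^{2,1}(\R^n)$. The matrix $(\Delta\Psi)I-\nabla^2\Psi$ has the eigenvalue $(n-1)\Psi'/s=k-b$ on $\hat z$, and the eigenvalue $s^{2-n}(s^{n-2}\Psi')'=k$ on $\hat z^\perp$. It therefore equals $kI-b\,\hat z\otimes\hat z$. Two integrations by parts show that the last integral is
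\[
 \Psi*\Big(\Delta|u|^2-\sum_{i,j}\p_i\p_j(u_iu_j)\Big)=\Psi*\big(|\nabla^2h|^2-(\Delta h)^2\big)=-2\Psi_0*S_0[h].\qedhere
\]
\end{proof}

Lemma~\ref{lem:korn} is a simple nonlocal Korn inequality; compare \cite{M12}.

\begin{proof}[Proof of Lemma~\ref{lem:korn}]
Let $K(y,y'):=(u(y)-u(y'))\cdot(y-y')$, and let $\kappa$ be its norm in $L^2(B\times B)$. Fix $\beta\in C_0^\infty(B)$ with $\int\beta=1$. The function $y\mapsto\int K(y,y')\p_j\beta(y')\,dy'$ differs from $u_j$ by an affine function. Hence there are a vector $a$ and a matrix $M$ with $\|u-a-My\|_{L^2(B)}\lesssim\kappa$.

Inserting this into $K$ shows that the symmetric part of $M$ is $O(\kappa)$. Since $u$ is a gradient, $\int(u_i\p_j\beta-u_j\p_i\beta)=0$, so the antisymmetric part of $M$ is also $O(\kappa)$. Thus $u$ is within $O(\kappa)$ of a constant in $L^2(B)$.
\end{proof}

\end{document}
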